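\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Higher torsion invariants and fiberwise surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Igusa's theorem that, up to scalars, there is exactly one even and one odd higher torsion invariant in each degree $4k>0$. After a pull-back of nonzero degree, fiberwise surgery turns the normal sphere bundle of any unipotent bundle into a bundle whose fibers are spheres. The axioms imply that this does not change the torsion. Uniqueness then follows from the calculation of Farrell and Hsiang by counting dimensions.
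\end{abstract}

\maketitle

\section*{Introduction}

Reidemeister torsion has been extended to families of manifolds by Igusa and Klein using Morse theory \cite{IBook}, by Bismut and Lott using analysis \cite{BL}, and by Dwyer, Weiss and Williams using homotopy theory \cite{DWW}. In order to compare such constructions, Igusa \cite{IAx} considered all characteristic classes of unipotent smooth bundles which obey an additivity axiom and a transfer axiom. He called them \emph{higher torsion invariants} and classified them.

\begin{theorem}[Igusa]\label{thm:intro}
For every $k>0$, the even higher torsion invariants of degree $4k$ form a one dimensional real vector space, and so do the odd ones.
\end{theorem}

This classification underlies the comparison theorems of \cite{BDKW} and \cite{PZZ}. Most of its proof \cite[\S\S4--7]{IAx} is concerned with uniqueness. There the invariant is extended to bundle pairs and computed on Morse bundles, in particular on Hatcher's disk bundles, which are rational generators by B\"okstedt's theorem \cite{Bo}. A certain difference of invariants is then shown to be a fiber homotopy invariant. Finally, this difference is shown to vanish, using spaces of embeddings, immersion theory and Cerf's theorem. Ohrt's extension to twisted coefficients \cite{Oh} also goes through Hatcher's construction and fiber homotopy invariance.

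The proof given here needs none of these steps. It evaluates the unknown invariant $\tau$ only on bundles with closed fibers, and it has three parts.
\begin{enumerate}
\item The class $\tau(\partial W)$ does not change when the bundle $W$ is multiplied by $D^2$ or when a trivial family of handles is attached to it.
\item Given $E\to B$, let $W$ be the complement of a tubular neighborhood of $E$ in $B\times S^N$. After a pull-back of nonzero degree, these two operations turn $W$ into a disk bundle.
\item On the sphere bundles which arise as boundaries, $\tau$ is a primitive cohomology class. It therefore lies in a vector space of dimension $0$ or $1$, according to the parity of the fiber dimension.
\end{enumerate}
The main point is (2). The fiber of the complement is in the stable range, so the spaces of maps that we need have finite homotopy groups up to the dimension of $B$. One lemma on change of base then removes all the obstructions.

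We use two results beyond standard algebraic and differential topology. For uniqueness we need the rank of $\pi_{4k-1}$ of the diffeomorphism group of a high dimensional disk \cite{FH}. This takes the place of B\"okstedt's theorem, and no generator has to be identified. For existence we use, as Igusa does, the higher Franz-Reidemeister (FR) torsion and three of its properties from the earlier monographs \cite{IBook}, \cite{IFr}. They are stated in Theorem \ref{thm:FR}. In that half of the proof we only shorten the verification of the axioms. No result of \cite{IAx} is assumed.

Several ideas do come from \cite{IAx}. Lemma \ref{lem:moves}(a) and its proof are Lemma 4.2 there. The splitting principle and the H-space structure on disk bundles are used in its \S6.1 and \S5. The device of killing an invariant homology class of top degree is in its \S7.2, where it is credited to E.\,B. Williams. Normal sphere bundles were used to compute higher FR-torsion in \cite{IFr}, and Lemma \ref{lem:handle} is a parametrized form of Milnor's framed surgery \cite{MiS}.

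\section{Preliminaries}

A \emph{bundle} $p:W\to B$ is a smooth fiber bundle with compact base and compact fiber whose vertical tangent bundle $T^vW$ is orientable. Base and fiber may have boundary, and corners are always rounded. A disconnected base is treated one component at a time. We write $\partial W$ for the bundle of boundaries of the fibers and $DW$ for the bundle of their doubles. The disk and sphere bundles of an oriented vector bundle $\xi$ are $D(\xi)$ and $S(\xi)$.

A bundle with fiber $F$ is \emph{unipotent} if $H_*(F;\QQ)$ is an iterated extension of trivial $\pi_1B$-modules. This class of modules is closed under submodules, quotients, extensions and duals. So, if $W$ is unipotent, then so are $\partial W$, $DW$ and $S(\xi)\to B$ for any oriented vector bundle $\xi$ over $W$. This follows from Lefschetz duality and the Mayer-Vietoris and Gysin sequences.

For a bundle $p:E\to B$ with closed fiber, the \emph{transfer} is
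\[
\tr^E_B:H^*(E;\RR)\to H^*(B;\RR),\qquad \tr^E_B(x)=p_*\bigl(x\cup e(T^vE)\bigr),
\]
where $p_*$ is integration along the fiber and $e$ is the Euler class. It does not depend on the orientation, and $\tr^E_B\circ p^*$ is multiplication by $\chi(F)$. It is zero when $\dim F$ is odd, because the real Euler class is then zero.

We fix $k>0$ and put $d=4k$. For a real vector bundle $\xi$, let $\ch(\xi)$ be half of the degree $d$ part of the Chern character of $\xi\otimes\CC$. This class is additive and vanishes on trivial bundles. On the universal oriented plane bundle it spans $H^d(\CC P^\infty;\RR)$. We put
\[
\kappa(E)=\tr^E_B\ch(T^vE)\in H^d(B;\RR).
\]
Thus $(2k)!\,\kappa$ is the Miller-Morita-Mumford class $M_{2k}$.

A \emph{test manifold} is a closed connected oriented smooth manifold of dimension $d$. We will use the following classical facts.
\begin{enumerate}
\item[(T)] For any space $Y$, the group $H_d(Y;\QQ)$ is spanned by images of fundamental classes of test manifolds \cite{Th}. Hence a real cohomology class of degree $d$ vanishes if all of its pull-backs to test manifolds vanish.
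\item[(H)] Let $X$ be simply connected. Then $\widetilde H_i(X;\QQ)=0$ for all $i<m$ if and only if $\pi_iX\otimes\QQ=0$ for $0<i<m$. In that case the Hurewicz map $\pi_iX\otimes\QQ\to H_i(X;\QQ)$ is bijective for $0<i\le 2m-2$. If $X$ has the homotopy type of a finite complex, its homotopy groups are finitely generated \cite{Se}, \cite{KK}.
\item[(M)] The rational Pontryagin algebra of a path connected homotopy associative H-space is generated by spherical classes \cite[Appendix]{MM}.
\end{enumerate}

\section{Axioms}

A \emph{higher torsion invariant} of degree $d$ assigns a class $\tau(E)\in H^d(B;\RR)$ to each unipotent bundle $E\to B$ with closed fiber. It must commute with pull-back and satisfy the two axioms below. In particular it vanishes on product bundles. We write $\tau_B(E)$ when the base has to be specified.

\subsection{Additivity}
If $E$ is obtained by gluing unipotent bundles $E_1,E_2$ along $\partial E_1=\partial E_2$, then
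\[
\tau(E)=\tfrac12\tau(DE_1)+\tfrac12\tau(DE_2).
\]

\subsection{Transfer}
If $\xi$ is an oriented vector bundle of rank $m+1$ over the total space of a unipotent bundle $E\to B$ with closed fiber, then
\begin{equation}\label{eq:transfer}
\tau_B(S(\xi))=\chi(S^m)\,\tau(E)+\tr^E_B\tau_E(S(\xi)).
\end{equation}
When $\xi$ is pulled back from a bundle $\eta$ over $B$ and $F$ is the fiber of $E$, this reads
\begin{equation}\label{eq:product}
\tau(E\times_BS(\eta))=\chi(S^m)\,\tau(E)+\chi(F)\,\tau(S(\eta)).
\end{equation}

\section{Statement}

The higher torsion invariants of degree $d$ form a real vector space. An invariant is \emph{even} if it vanishes whenever the fiber dimension is odd, and \emph{odd} if it vanishes whenever the fiber dimension is even.

Every invariant is uniquely the sum of an even and an odd one. To see this, let $n$ be the fiber dimension of $E$ in \eqref{eq:transfer}. The first term on the right is absent unless $m$ is even, and the second is absent unless $n$ is even. So each axiom only relates bundles whose fiber dimensions have the same parity, and we may replace $\tau$ by zero in either parity.

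For the universal oriented plane bundle $\lambda$, define real numbers $s_1,s_2$, depending linearly on $\tau$, by
\[
\tau(S(\lambda))=2s_1\ch(\lambda),\qquad \tau(S(\lambda\oplus\RR))=2s_2\ch(\lambda).
\]
Here we work over $\CC P^r$ for large $r$. By naturality the same equations hold for all oriented plane bundles. Let $\tau_{2k}$ be the higher FR-torsion and put
\[
c=\tfrac12(-1)^k\zeta(2k+1)\neq0,\qquad \theta=\tau_{2k}-c\,\kappa.
\]
We prove Theorem \ref{thm:intro} in the following form.

\begin{theorem}[Main Theorem]\label{thm:main}
The class $\kappa$ is a nonzero even higher torsion invariant, and $\theta$ is a nonzero odd one. Every even invariant is a multiple of $\kappa$ and every odd invariant is a multiple of $\theta$.
\end{theorem}

In Section \ref{sec:existence} we will see that $(s_1,s_2)$ is $(0,1)$ for $\kappa$ and $(-c,0)$ for $\theta$. This determines the multiples.

\begin{cor}
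Every higher torsion invariant satisfies $\tau=s_2\,\kappa-(s_1/c)\,\theta$.
\end{cor}

\section{Computation of higher torsion}

In this section $\tau$ is any higher torsion invariant of degree $d$.

\subsection{Stabilization and surgery}

To attach a \emph{trivial handle} to a bundle $W$ means to glue on $B\times D^{i+1}\times D^r$ along a codimension zero embedding $B\times S^i\times D^r\to\partial W$ over $B$. The embedding may vary from fiber to fiber.

\begin{lemma}[invariance lemma]\label{lem:moves}
Let $W$ be a unipotent bundle.
\begin{enumerate}
\item[(a)] $\tau(\partial(W\times D^2))=\tau(\partial W)$.
\item[(b)] If the bundle $W'$ is obtained from $W$ by attaching a trivial handle, then $W'$ is unipotent and $\tau(\partial W')=\tau(\partial W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\partial(W\times D^2)=(\partial W\times D^2)\cup(W\times S^1)$. By additivity its torsion is $\frac12\tau(\partial W\times S^2)+\frac12\tau(DW\times S^1)$. By \eqref{eq:product} this is $\tau(\partial W)+0$.

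(b) Let $P$ be the closure of the complement of the attaching region in $\partial W$. By excision, $\pi_1B$ acts trivially on the homology of the fiber pairs of $(W',W)$ and $(\partial W,P)$. So $W'$ and $P$ are unipotent. Each of $\partial W$ and $\partial W'$ is the union of $P$ with a product bundle. By additivity both have torsion $\frac12\tau(DP)$.
\end{proof}

\subsection{Linear sphere bundles}

\begin{lemma}\label{lem:linear}
If $\xi$ is oriented of odd rank at least $3$, then $\tau(S(\xi))=2s_2\ch(\xi)$.
\end{lemma}

\begin{proof}
For an oriented plane bundle $\lambda$ we have
\[
S(\xi\oplus\lambda)=\bigl(S(\xi)\times_BD(\lambda)\bigr)\cup\bigl(D(\xi)\times_BS(\lambda)\bigr).
\]
The doubles of the two pieces are $S(\xi)\times_BS(\lambda\oplus\RR)$ and $S(\xi\oplus\RR)\times_BS(\lambda)$. In the first, both spheres are even dimensional. In the second, both are odd dimensional. So additivity and \eqref{eq:product} give
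\[
\tau(S(\xi\oplus\lambda))=\tau(S(\xi))+\tau(S(\lambda\oplus\RR)).
\]
By induction the lemma holds for $\xi=\RR\oplus\lambda_1\oplus\dots\oplus\lambda_r$. The splitting principle gives the general case.
\end{proof}

\subsection{Sphere bundles containing a trivial disk}

Let $G_\ell$ be the group of diffeomorphisms of $S^\ell=\RR^\ell\cup\infty$ which are the identity outside the unit disk. It is homotopy equivalent to the group of diffeomorphisms of $D^\ell$ fixing the boundary pointwise. By a \emph{$G_\ell$-bundle} we mean a smooth $S^\ell$-bundle with structure group $G_\ell$. Such a bundle is unipotent.

\begin{theorem}[Farrell-Hsiang \cite{FH}; see \cite{ISt} for the stable range]\label{thm:FH}
If $\ell$ is sufficiently large compared to $k$, then $\pi_{4k}(BG_\ell)\otimes\QQ$ has dimension $0$ for even $\ell$ and dimension $1$ for odd $\ell$.
\end{theorem}

\begin{lemma}\label{lem:spheres}
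For large $\ell$, the restrictions of all higher torsion invariants to $G_\ell$-bundles form a vector space which is zero if $\ell$ is even and at most one dimensional if $\ell$ is odd.
\end{lemma}

\begin{proof}
Each finite subcomplex of a CW model of $BG_\ell$ is homotopy equivalent to a compact manifold, over which the universal bundle can be smoothed, uniquely up to isomorphism. The values of $\tau$ on these bundles are compatible. Since real cohomology is the inverse limit over finite subcomplexes, they define a class $t\in H^d(BG_\ell;\RR)$ which pulls back to $\tau(\Sigma)$ for every $G_\ell$-bundle $\Sigma$.

Shrinking two diffeomorphisms and placing them side by side makes $BG_\ell$ a connected homotopy associative H-space. Its product classifies the fiberwise connected sum. Given $G_\ell$-bundles $\Sigma_1,\Sigma_2$ over $B$, write $\Sigma_i=\Delta_i\cup(B\times D^\ell)$, where $\Delta_i$ is the bundle of unit disks. Then $\Sigma_1\#\Sigma_2=\Delta_1\cup\Delta_2$, and three applications of additivity give
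\[
\tau(\Sigma_1\#\Sigma_2)=\tfrac12\tau(D\Delta_1)+\tfrac12\tau(D\Delta_2)=\tau(\Sigma_1)+\tau(\Sigma_2).
\]
By (T) the class $t$ is primitive. So it vanishes on Pontryagin products of classes of positive degree. By (M) it is determined by the homomorphism $\pi_d(BG_\ell)\to\RR$ which it induces. Now apply Theorem \ref{thm:FH}.
\end{proof}

\section{Reduction to sphere bundles}

In this section $B$ is a test manifold. A \emph{base change} is a pull-back along a smooth map $f:B'\to B$ of nonzero degree from another test manifold. Note that $f^*$ is injective on $H^d(B;\RR)$. We call a bundle $W$ \emph{stably parallelizable} if $T^vW$ is stably trivial over the whole total space $W$.

\subsection{Attaching handles}

\begin{lemma}[handle lemma]\label{lem:handle}
Let $W$ be stably parallelizable and let $g:B\times S^i\to W$ be a map over $B$, with $i\geq1$. For large $j$ one can attach a trivial handle to $W\times D^{2j}$ so that the result $W'$ is stably parallelizable and the inclusion of $W=W\times0$ extends to a map
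\[
W\cup_g(B\times D^{i+1})\to W'
\]
over $B$ which is a homotopy equivalence on each fiber.
\end{lemma}

\begin{proof}
Deform $g$ over $B$ to a smooth map which misses $\partial W$. Using the standard inclusion $S^i\subset S^{2j-1}$, we get an embedding
\[
B\times S^i\to W\times S^{2j-1}\subset\partial(W\times D^{2j}),\qquad (b,x)\mapsto(g(b,x),x).
\]
In $W\times D^{2j}$ it is homotopic to $g$ over $B$. Let $\mu$ be its normal bundle in $\partial(W\times D^{2j})$. Take $j$ so large that the rank $r$ of $\mu$ exceeds $\dim(B\times S^i)$.

Along the embedding, the vertical tangent bundle of $W\times D^{2j}$ is
\[
\RR\oplus TS^i\oplus\mu=(TD^{i+1}|S^i)\oplus\mu=\RR^{i+1}\oplus\mu .
\]
So a stable trivialization of $T^vW$ gives one of $\mu$. Since $r>\dim(B\times S^i)$, the latter is homotopic to the stabilization of an actual trivialization of $\mu$. Use this trivialization to identify a fiberwise tubular neighborhood with $B\times S^i\times D^r$, and attach the handle there. On the attaching region the given stable trivialization is homotopic to the product trivialization of the handle. It therefore extends over $W'$. The last assertion follows by retracting the handle to its core.
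\end{proof}

\subsection{Change of base}

\begin{lemma}[section lemma]\label{lem:section}
Let $Y\to B$ be a topological fiber bundle with nonempty fiber $Z$. Suppose that $Z$ has finitely many path components and that $\pi_1,\dots,\pi_d$ of each component are finite. Then $Y$ has a section after a base change.
\end{lemma}

\begin{proof}
Pass to a finite covering of $B$ whose fundamental group fixes a component of $Z$, and discard the other components. Now $Z$ is path connected. By (H) its universal covering has no reduced rational homology in degrees $\le d$. The covering is finite, so the same is true of $Z$. Hence the fundamental class of $B$ survives in the Serre spectral sequence, and $H_d(Y;\QQ)\to H_d(B;\QQ)$ is onto.

By (T) there is a map from a test manifold $B'$ to $Y$ whose projection $f:B'\to B$ has nonzero degree. By homotopy lifting we may take $f$ to be smooth. The map $B'\to Y$ is then a section of $f^*Y$.
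\end{proof}

\subsection{Making the fiber a disk}

\begin{prop}[reduction]\label{prop:reduction}
Let $E\to B$ be a unipotent bundle with nonempty closed fiber $F$ of dimension $n$. Then there is a base change $f:B'\to B$ and, for every sufficiently large $\ell\equiv n\pmod 2$, a $G_\ell$-bundle $\Sigma\to B'$ such that
\[
\tau(\Sigma)=2f^*\bigl(\tau(E)-s_2\,\kappa(E)\bigr)
\]
for all higher torsion invariants $\tau$, where $s_2=s_2(\tau)$.
\end{prop}

\begin{proof}
\emph{Step 1: The complement.}
Choose $N\geq 2(n+d)+3$ with $N-n$ odd. An embedding of the manifold $E$ in $S^N$ gives an embedding $E\subset B\times S^N$ over $B$. Its normal bundle $\nu$ is orientable of odd rank $N-n$, and $\ch(\nu)=-\ch(T^vE)$. Let $W$ be the complement of an open fiberwise tubular neighborhood of $E$. Then $\partial W=S(\nu)$. The transfer axiom and Lemma \ref{lem:linear} give
\begin{equation}\label{eq:boundary}
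\tau(\partial W)=2\bigl(\tau(E)-s_2\,\kappa(E)\bigr).
\end{equation}

The bundle $W$ is stably parallelizable since it has codimension zero in $B\times S^N$. Its fiber $X$ is simply connected since $N-n\geq3$. Alexander duality gives isomorphisms of $\pi_1B$-modules $\widetilde H_i(X;\QQ)\cong\widetilde H^{N-1-i}(F;\QQ)$. Put $m=N-n-1$. By the choice of $N$ we have $m>d$ and $N-1\le 2m-2-d$. So the following condition holds.
\begin{enumerate}
\item[($*$)] $W$ is unipotent and stably parallelizable, its fiber $X$ is simply connected, and $\widetilde H_i(X;\QQ)=0$ unless $m\le i\le 2m-2-d$.
\end{enumerate}

We will modify $W$ by finitely many base changes and applications of Lemma \ref{lem:handle}, keeping the names $B,E,W,X$ for the results. By naturality and Lemma \ref{lem:moves}, equation \eqref{eq:boundary} remains true throughout. So does the congruence $\dim X\equiv n+1\pmod2$. None of our choices will depend on $\tau$.

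\smallskip
\emph{Step 2: Killing the rational homology.}
Suppose that $X$ is not rationally acyclic, and let $q$ be the largest degree in which $\widetilde H_q(X;\QQ)\neq0$. By unipotence this group contains a nonzero element $a$ fixed by $\pi_1B$. Since $m>d$ and $q+d\le 2m-2$, fact (H) shows that
\begin{itemize}
\item the map $\pi_qX\to H_q(X;\QQ)$ has finite kernel, and its image contains $a$ once $a$ is replaced by a nonzero multiple;
\item the groups $\pi_iX$ and $\pi_{q+i}X$ are finite for $1\le i\le d$.
\end{itemize}
Being invariant, $a$ determines a class $a_b$ in the homology of each fiber $W_b$. Let $Y\to B$ be the fiber bundle with fibers
\[
Y_b=\{g:S^q\to W_b\mid g_*[S^q]=a_b\in H_q(W_b;\QQ)\}.
\]
Since $X$ is simply connected, $[S^q,X]=\pi_qX$. So $Y_b$ is a nonempty finite union of components of $\Map(S^q,W_b)$. Evaluation at a point of $S^q$ gives exact sequences
\[
\pi_{q+i}X\to\pi_i(Y_b,g)\to\pi_iX,
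\]
so $\pi_i(Y_b,g)$ is finite for $1\le i\le d$.

By Lemma \ref{lem:section}, after a base change there is a map $g:B\times S^q\to W$ over $B$ which represents $a_b$ in each fiber. Apply Lemma \ref{lem:handle} to $g$. The new fiber is homotopy equivalent to $X\cup e^{q+1}$. It is simply connected, and its rational homology is the $\pi_1B$-module $H_*(X;\QQ)/\QQ a$. Thus ($*$) still holds and the total rank of the homology has dropped. After finitely many repetitions $X$ is rationally acyclic.

\smallskip
\emph{Step 3: Killing the remaining homology.}
By (H) all homotopy groups of $X$ are now finite. Choose a finite CW complex $K\simeq X$ with one vertex. The space $\Map(K,X)$ has finitely many components, each with finite homotopy groups. This follows by induction over the cells of $K$, since the restriction map $\Map(L\cup e^i,X)\to\Map(L,X)$ is a fibration whose nonempty fibers are homotopy equivalent to $\Omega^iX$.

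So Lemma \ref{lem:section} applies to the bundle whose fiber over $b$ is the space of homotopy equivalences $K\to W_b$. After a base change we obtain a map
\[
\varphi:B\times K\to W
\]
over $B$ which is a homotopy equivalence on each fiber.

Suppose that $K'=K\cup_\alpha e^{i+1}$ with $i\geq1$. Apply Lemma \ref{lem:handle} to $g=\varphi\circ(\mathrm{id}\times\alpha)$. Then $\varphi$ extends to a map $B\times K'\to W'$, which is again a homotopy equivalence on each fiber. The reduced cone on $K$ is obtained from $K$ by attaching finitely many such cells. Treating them in turn, we arrive at a stably parallelizable bundle $W$ with contractible fiber $X$.

\smallskip
\emph{Step 4: The boundary.}
Every large $\ell\equiv n\pmod 2$ can be written as $\dim X+2j-1$ with $j\geq2$. Put $\Sigma=\partial(W\times D^{2j})$. By Lemma \ref{lem:moves}(a), its torsion is given by \eqref{eq:boundary}. It remains to see that $\Sigma$ is a $G_\ell$-bundle.

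The manifold $X\times D^{2j}$ is contractible of dimension at least $6$. Its boundary $(\partial X\times D^{2j})\cup(X\times S^{2j-1})$ is simply connected by van Kampen's theorem. So it is a disk by the $h$-cobordism theorem \cite[\S9]{MiH}, and the fiber of $\Sigma$ is $S^\ell$. Since $\ell>d$, the bundle $\Sigma$ has a section. Along this section $T^v\Sigma$ is stably trivial of rank $\ell>d$, hence trivial. A tubular neighborhood of the section is therefore an embedded copy of $B\times D^\ell$. By the disk theorem and isotopy extension, such an embedding reduces the structure group to $G_\ell$.
\end{proof}

\section{Uniqueness of higher torsion}

\begin{theorem}\label{thm:unique}
An even higher torsion invariant $\tau$ is equal to $s_2\,\kappa$. Any two odd higher torsion invariants are linearly dependent.
\end{theorem}

\begin{proof}
By (T) it is enough to consider bundles $E$ over test manifolds.

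Let $\tau$ be even. If the fiber of $E$ is odd dimensional, then $\tau(E)$ and $\kappa(E)$ are both zero. If it is even dimensional, apply Proposition \ref{prop:reduction} with $\ell$ large and even. Lemma \ref{lem:spheres} gives $\tau(\Sigma)=0$. Since $f^*$ is injective, $\tau(E)=s_2\,\kappa(E)$.

Now let $\tau,\tau'$ be odd, with $\tau\neq0$. Odd invariants have $s_2=0$. Choose a bundle $E_0$ over a test manifold $B_0$ with $\tau(E_0)\neq0$. Since $H^d(B_0;\RR)$ is one dimensional, we can subtract a multiple of $\tau$ from $\tau'$ to arrange that $\tau'(E_0)=0$. We claim that $\tau'(E)=0$ for every $E$ with odd dimensional fiber.

Apply Proposition \ref{prop:reduction} to $E_0$ and $E$ with the same large odd $\ell$. This gives $G_\ell$-bundles $\Sigma_0$ and $\Sigma$ with
\[
\tau(\Sigma_0)\neq0,\qquad \tau'(\Sigma_0)=0,\qquad \tau'(\Sigma)=2f^*\tau'(E).
\]
By the first relation and Lemma \ref{lem:spheres}, $\tau'$ is a constant multiple of $\tau$ on all $G_\ell$-bundles. By the second, the constant is zero. By the third, $\tau'(E)=0$.
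\end{proof}

\section{Existence of higher torsion}\label{sec:existence}

It remains to show that $\kappa$ and $\theta$ are nonzero and satisfy the axioms. Below, $E\to B$ has closed fiber of dimension $n$, and $\xi$ is an oriented vector bundle of rank $m+1$ over $E$.

\subsection{Miller-Morita-Mumford classes}

\begin{prop}\label{prop:kappa}
The class $\kappa$ is an even higher torsion invariant with $s_2=1$.
\end{prop}

\begin{proof}
It is natural, and it vanishes for odd $n$ because the transfer does. To check additivity we may thus assume that $n$ is even. For a bundle $W$ with boundary, define $\kappa(W)$ by the same formula as before, using the Euler class in $H^n(W,\partial W)$ relative to the outward normal field. The inward field gives the same class, since $-1$ is an orientation preserving automorphism of $T^vW$. So, if $E=E_1\cup E_2$, a normal field along the common boundary splits the Euler class of $E$ into those of $E_1$ and $E_2$. Hence $\kappa(E)=\kappa(E_1)+\kappa(E_2)$. In particular $\kappa(DE_i)=2\kappa(E_i)$, and additivity follows.

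The vertical tangent bundle of $S(\xi)\to B$ is stably the pull-back of $T^vE\oplus\xi$. Also $\tr_B^{S(\xi)}=\tr^E_B\circ\tr_E^{S(\xi)}$, because the Euler class is multiplicative. Therefore
\begin{equation}\label{eq:kappa}
\kappa_B(S(\xi))=\chi(S^m)\bigl(\kappa(E)+\tr^E_B\ch(\xi)\bigr).
\end{equation}
Applied to the identity bundle $E\to E$, this says $\kappa_E(S(\xi))=\chi(S^m)\ch(\xi)$. The two equations give the transfer axiom and the value $s_2=1$.
\end{proof}

\subsection{Higher FR-torsion}

The construction of $\tau_{2k}$ and properties (1) and (2) below are in \cite{IBook} and \cite[Chapters 2 and 3]{IFr}. Property (3) is proved in \cite[\S6.2]{IFr} from the framing principle. These results predate the axiomatic classification and are independent of it.

\begin{theorem}[Igusa \cite{IBook}, \cite{IFr}]\label{thm:FR}
There is a natural class $\tau_{2k}(W)\in H^{4k}(B;\RR)$, defined for all unipotent bundles $W\to B$ with or without boundary, which has the following properties.
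\begin{enumerate}
\item If unipotent bundles $E_1,E_2$ are glued along their common boundary, then $\tau_{2k}(E_1\cup E_2)=\tau_{2k}(E_1)+\tau_{2k}(E_2)-\tau_{2k}(\partial E_1)$.
\item $\tau_{2k}(D(\xi))=\tau_{2k}(E)$, both being regarded as bundles over $B$.
\item $\tau_{2k}(E)=c\,\kappa(E)$ if the fiber of $E$ is closed and even dimensional.
\end{enumerate}
\end{theorem}

\begin{prop}\label{prop:theta}
The class $\theta=\tau_{2k}-c\,\kappa$ is an odd higher torsion invariant with $s_1=-c$.
\end{prop}

\begin{proof}
By (3), $\theta$ vanishes in even fiber dimensions. In odd fiber dimensions it equals $\tau_{2k}$. Additivity follows by applying (1) to $E_1\cup E_2$, $DE_1$ and $DE_2$.

Consider the transfer axiom \eqref{eq:transfer} for $\theta$. If $n+m$ is even, all three terms vanish. Suppose that $n+m$ is odd. Then the double $S(\xi\oplus\RR)$ of $D(\xi)$ has even dimensional fibers over $B$. Computing its FR-torsion once by (1) and (2), and once by (3) and \eqref{eq:kappa}, we find
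\[
\theta_B(S(\xi))=2\tau_{2k}(E)-c\,\chi(S^{m+1})\bigl(\kappa(E)+\tr^E_B\ch(\xi)\bigr).
\]
If $n$ is odd and $m$ is even, the right side is $2\theta(E)$. This is the axiom, since $\tr^E_B=0$. If $n$ is even and $m$ is odd, the right side is $-2c\tr^E_B\ch(\xi)$ by (3). Applied to the identity bundle $E\to E$, this case gives
\[
\theta_E(S(\xi))=-2c\ch(\xi)\qquad(m\text{ odd}).
\]
So the axiom holds here too. Taking $m=1$ shows that $s_1=-c$.
\end{proof}

Theorem \ref{thm:unique} and Propositions \ref{prop:kappa} and \ref{prop:theta} together prove the Main Theorem \ref{thm:main}.

\end{document}
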